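\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\MOD}{mod}
\DeclareMathOperator{\coker}{coker}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Dfd}{\mathsf{D}_{fd}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
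\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Bricks and tropical friezes]{Bricks over Jacobian algebras and tropical friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a part of Kac's theory of roots to all quivers with non-degenerate potential, with the non-negative tropical friezes in the role of the imaginary roots. Every brick whose dimension vector is not such a frieze is rigid, and dimension vectors of bricks accumulate only on such friezes. A brick with the dimension vector of a $\tau$-rigid module is isomorphic to that module. We prove matching existence theorems for mutation-acyclic quivers and for tame Jacobian algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

V.~Kac \cite{Kac80} \cite{Kac82} showed that the representations of a quiver are governed by a root system. A real root carries a single indecomposable representation, while an imaginary root, which stays positive under the Weyl group, carries infinitely many. A.~Schofield \cite{Schofield92} refined this for \emph{bricks}, the representations whose endomorphisms are scalars. For an acyclic quiver, the dimension vectors of the rigid bricks are the denominator vectors \cite{CK06} and the positive $c$-vectors \cite{Najera15} of the cluster algebra; their accumulation points are studied in \cite{Paquette16}. For a general skew-symmetric cluster algebra, the path algebra is replaced by the Jacobian algebra of a quiver with potential \cite{DWZ08}. Its module varieties are reducible, and no quadratic form is available to tell real roots from imaginary ones.

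In this note, we show that the cluster variables can take over this task. Let $d$ be a dimension vector, and give the initial variable $x_i$ the degree $d_i$. We call $d$ a \emph{frieze vector} if all cluster variables then have non-negative degree. This condition does not involve the potential. We prove that a cluster variable obtained by $m$ mutations has negative degree for at most $2^m-1$ bricks, and that these bricks are rigid (Theorem~\ref{theo::main}). This is the counterpart of the finiteness of inversion sets in a Weyl group. It follows that the dimension vector of any non-rigid brick is a frieze vector, and that so is any limit direction of bricks or of positive $c$-vectors (Corollaries~\ref{coro::accumulation} and~\ref{coro::cvectors}). The Jacobian algebra may be infinite-dimensional.

Our starting point is the proper Laurent monomial property, which G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon \cite{CKLP13} established in order to prove that cluster monomials are linearly independent. We sharpen it: a non-initial cluster monomial has negative degree with respect to the dimension vector of its own module (Corollary~\ref{coro::proper}). The same computation yields a counterpart of Kac's uniqueness theorem. A brick which has the dimension vector of a $\tau$-rigid module is isomorphic to that module (Theorem~\ref{theo::unique}).

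We then turn to existence. For a quiver mutation-equivalent to an acyclic one, the non-zero integral frieze vectors are exactly the dimension vectors of infinite orthogonal families of modules which are semistable in Schofield's sense (Theorem~\ref{theo::acyclic}). For tame Jacobian algebras, the same holds up to multiples, provided that all $\tau$-rigid modules are taken into account (Theorem~\ref{theo::tame}). Here our results are incomplete: we do not prove existence for the other wild Jacobian algebras. Nor do we decide when all rigid objects are reachable, which is the question that the bijection of \cite{CKLP13} leaves open.

The proof of Theorem~\ref{theo::main} uses the derived equivalences of \cite{KY11} with suitably chosen signs, an idea due to K.~Nagao \cite{Nagao13}. For stable modules, such signs also govern the mutation of scattering diagrams \cite{GHKK18} \cite{Bridgeland17} \cite{Mou19}. To treat arbitrary bricks, we view them as simple objects of tilted hearts, \emph{cf.} \cite{BCZ19} \cite{Asai20}. Tropical friezes on cluster categories were introduced in \cite{Guo13}. The degrees that we use are instances of the tropical $F$-polynomials of \cite{Fei23a}; see also \cite{Cao23}.

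\section{Recollections}

\subsection{Degrees of cluster variables}
Let $Q$ be a quiver with vertices $1,\ldots,n$ and without loops or $2$-cycles. Let $B=(b_{ij})$ be the skew-symmetric matrix such that $Q$ has $[b_{ij}]_+$ arrows from $i$ to $j$. We consider the cluster algebra with trivial coefficients and initial seed $(B,\bx)$, see \cite{FZ07}.

For $d\in\bR^n$ and a non-zero Laurent polynomial $z$ in $\bx$, let $\deg_d z$ be the maximum of $a\cdot d$ over the monomials $\bx^a$ of $z$. We extend $\deg_d$ to quotients. No leading terms cancel in a subtraction-free expression. Thus $\deg_d$ is a morphism from the semifield of subtraction-free rational functions to $(\bR,\max,+)$. In particular, the degrees of the cluster variables satisfy the tropicalized exchange relations, that is, they form a tropical frieze. The degrees in the cluster obtained by mutating at $k$ form the vector $\mu_k d$, which differs from $d$ only in the entry
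\[
(\mu_kd)_k=\max\Big(\sum_j[b_{jk}]_+d_j,\ \sum_j[b_{kj}]_+d_j\Big)-d_k .
\]

\begin{definition}
A vector $d\in\bR^n$ is a \emph{frieze vector} if $\deg_d x\geq0$ for every cluster variable $x$. We write $\Fr(Q)$ for the set of frieze vectors.
\end{definition}

Thus $d$ is a frieze vector if and only if it stays non-negative under all sequences of mutations. The set $\Fr(Q)$ is closed and stable under positive scalars, and $\mu_k$ maps it bijectively onto $\Fr(\mu_kQ)$.

\subsection{Quivers with potential}
We work over $\bC$. Let $W$ be a non-degenerate potential on $Q$ \cite{DWZ08}, let $\Gamma=\Gamma_1\oplus\cdots\oplus\Gamma_n$ be its complete Ginzburg dg algebra, and let $J=H^0\Gamma$ be the Jacobian algebra. An arrow $i\to j$ gives a morphism $\Gamma_i\to\Gamma_j$. Except for projective modules, all our $J$-modules are finite-dimensional. They form the category $\MOD J$, with simple objects $S_1,\ldots,S_n$. A module $N$ is \emph{rigid} if $\Ext^1(N,N)=0$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

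The following facts can be found in \cite{KY11}; see also \cite[Section 7]{Keller12}. The perfect derived category $\per\Gamma$ contains the category $\Dfd$ of dg modules with finite-dimensional total cohomology. The latter has a bounded $t$-structure with heart $\MOD J$. For $N\in\Dfd$ and $P\in\per\Gamma$, we have
\begin{equation}\label{eq::CY}
\Hom(N,P)\cong D\Hom(P,\Sigma^3N),
\end{equation}
where $D$ is the duality over $\bC$. Let $\langle P,N\rangle=\sum_i(-1)^i\dim\Hom(P,\Sigma^iN)$. We have $\langle S_i,S_j\rangle=b_{ij}$, and for two modules,
\begin{equation}\label{eq::Euler}
\langle M,N\rangle=\hom(M,N)-\ext(M,N)+\ext(N,M)-\hom(N,M).
\end{equation}
This number only depends on the dimension vectors. We use modules and vectors interchangeably as arguments of this skew-symmetric form.

Let $\Gamma'$ and $J'$ be associated with $\mu_k(Q,W)$. There are two triangle equivalences $\Phi_k^\pm:\per\Gamma'\to\per\Gamma$, which restrict to equivalences of the subcategories $\Dfd$. They send $\Gamma'_j$ to $\Gamma_j$ for $j\neq k$, and
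\[
\Phi_k^+\Gamma'_k=\operatorname{Cone}\Big(\Gamma_k\to\bigoplus_{k\to j}\Gamma_j\Big),\qquad
\Phi_k^-\Gamma'_k=\Sigma^{-1}\operatorname{Cone}\Big(\bigoplus_{j\to k}\Gamma_j\to\Gamma_k\Big).
\]
The images of $\MOD J'$ are the two tilts of $\MOD J$ at $S_k$:
\begin{itemize}
\item $\Phi_k^+(\MOD J')$ is generated under extensions by $\Sigma S_k$ and the modules $N$ with $\Hom(N,S_k)=0$;
\item $\Phi_k^-(\MOD J')$ is generated under extensions by $\Sigma^{-1}S_k$ and the modules $N$ with $\Hom(S_k,N)=0$.
\end{itemize}

We write $\mathcal U*\mathcal V$ for the class of objects $E$ which lie in a triangle $U\to E\to V\to\Sigma U$ with $U\in\mathcal U$ and $V\in\mathcal V$. Perfect dg modules have minimal models \cite[Section 2]{Plamondon11a}. Hence, if $P\in\per\Gamma$ satisfies $\Hom(P,\Sigma^iS_j)=0$ for all $j$ and all $i\notin[a,b]$, then
\begin{equation}\label{eq::minimal}
P\in\add\Sigma^a\Gamma*\cdots*\add\Sigma^b\Gamma .
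\end{equation}

We will also use a standard fact on tilting \cite{HRS96} \cite[Lemma 1.1.2]{Polishchuk07}.

\begin{lemma}\label{lemm::tilt}
Let $\cA$ and $\cB$ be hearts of bounded $t$-structures such that $\cA\subset\Sigma\cB*\cB$. Then $(\cA\cap\Sigma\cB,\ \cA\cap\cB)$ is a torsion pair in $\cA$, and $\cB\subset\cA*\Sigma^{-1}\cA$.
\end{lemma}

\subsection{Cluster categories}
The cluster category \cite{Amiot09} is the quotient $\cC=\per\Gamma/\Dfd$. In it, $\Gamma$ is rigid with endomorphism algebra $J$. Following \cite{Plamondon11a}, let $\cD$ consist of the objects $X$ for which the module $M_X=\Hom_\cC(\Gamma,\Sigma X)$ is finite-dimensional and for which there are triangles
\begin{equation}\label{eq::triangles}
T_1\to T_0\to X\to\Sigma T_1,\qquad T^0\to T^1\to\Sigma X\to\Sigma T^0
\end{equation}
with $T_0,T_1,T^0,T^1$ in $\add\Gamma$. The \emph{index} $\ind X=[T_0]-[T_1]\in\bZ^n$ does not depend on the choice of the triangle.

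Let $x$ be the $j$-th variable of the cluster obtained by mutating at $k_1,\ldots,k_m$. Apply $\Phi_{k_1}^{\varepsilon_1}\cdots\Phi_{k_m}^{\varepsilon_m}$ to the $j$-th summand of the mutated Ginzburg algebra. The image $X$ of the result in $\cC$ does not depend on the signs $\varepsilon_t$, and it is a rigid object of $\cD$. We call it the \emph{object of $x$}. By \cite{DWZ10} \cite{Plamondon11a} \cite{Plamondon11b}, the $F$-polynomial of $x$ is
\[
F_x(\by)=\sum_e\chi\big(\Gr_e(M_X)\big)\,\by^e,
\]
and we have $x=\bx^{\ind X}F_x(\hat\by)$, where $\hat\by^e=\bx^{Be}$. Cluster monomials correspond in the same way to direct sums of such objects. These are the \emph{reachable} rigid objects.

\begin{lemma}\label{lemm::degree}
Let $X$ be the object of a cluster monomial $x$. For all $d\in\bR^n$,
\[
\deg_dx=\max_{K\subset M_X}\big(\ind X\cdot d+\langle d,K\rangle\big),
\]
where $K$ runs through the submodules of $M_X$.
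\end{lemma}

\begin{proof}
We have $\deg_d\hat\by^e=\langle d,e\rangle$. Since $F_x$ has a subtraction-free expression, $\deg_dF_x(\hat\by)$ is the maximum of $\langle d,e\rangle$ over the monomials $\by^e$ of $F_x$.

It remains to see that every vertex $e$ of the convex hull of the vectors $\dimv K$ occurs in $F_x$. We recall the argument from \cite{BKT14} \cite{Fei23b}. If $K$ and $K'$ have dimension vector $e$, then $\dimv(K+K')+\dimv(K\cap K')=2e$. Since $e$ is a vertex, this forces $K=K'$. So $\Gr_e(M_X)$ is a point.
\end{proof}

\section{Dimension vectors of bricks}

The first lemma bounds the degree of a cluster variable from below, using any sufficiently short lift of its object to $\per\Gamma$.

\begin{lemma}\label{lemm::lift}
Let $P$ be an object of $\per\Gamma$ whose image $X$ in $\cC$ lies in $\cD$. Assume that $\Hom(P,\Sigma^iS_j)=0$ for all $j$ and all $|i|\geq2$. Then $K=H^1P$ embeds into $M_X$, and for every module $N$ with dimension vector $d$,
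\[
\langle P,N\rangle=\ind X\cdot d+\langle d,K\rangle .
\]
\end{lemma}

\begin{proof}
Consider the $J$-linear map $K=\Hom(\Gamma,\Sigma P)\to\Hom_\cC(\Gamma,\Sigma X)$. A morphism in its kernel factors through an object $E$ of $\Dfd$, and hence through $\tau_{\leq0}E$. This truncation is an iterated extension of objects $\Sigma^iS_j$ with $i\geq0$. By \eqref{eq::CY},
\[
\Hom(\Sigma^iS_j,\Sigma P)\cong D\Hom(P,\Sigma^{i+2}S_j)=0 .
\]
So the map is injective. In particular, $K$ is finite-dimensional.

By \eqref{eq::minimal}, $P$ has no cohomology in degrees greater than $1$. With $Y=\tau_{\leq0}P$, we obtain a triangle
\[
\Sigma^{-2}K\to Y\to P\to\Sigma^{-1}K
\]
in $\per\Gamma$. The space $\Hom(Y,\Sigma^iS_j)$ vanishes for $i<0$, since $Y$ is concentrated in non-positive degrees. It also vanishes for $i\geq2$, since then $\Hom(P,\Sigma^iS_j)$ and $\Hom(K,\Sigma^{i+2}S_j)$ are zero. By \eqref{eq::minimal}, $Y$ is the cone of a morphism in $\add\Gamma$. It is isomorphic to $X$ in $\cC$, so $\langle Y,N\rangle=\ind X\cdot d$. Finally, $\langle P,N\rangle=\langle Y,N\rangle-\langle K,N\rangle$.
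\end{proof}

Let $N$ be a brick. The modules having a filtration whose factors embed into $N$ form a torsion-free class $\cF_N$. The corresponding torsion class $\cT_N$ consists of the modules $K$ with $\Hom(K,N)=0$. Let $\cB_N$ be the tilted heart formed by the objects $E$ of $\Dfd$ with $H^0E\in\cF_N$, $H^1E\in\cT_N$ and no other cohomology. The next lemma is known, \emph{cf.} \cite{BCZ19}. We include its short proof.

\begin{lemma}\label{lemm::brick}
Let $N$ be a brick.
\begin{enumerate}
\item Every non-zero morphism $N\to C$ with $C\in\cF_N$ is injective, and its cokernel lies in $\cF_N$.
\item The object $N$ is simple in $\cB_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(C_i)$ be a filtration of $C$ whose factors embed into $N$, and let $i$ be minimal such that $C_i$ contains the image $I$ of $N$. The composition $N\to C_i/C_{i-1}\subset N$ is non-zero, hence invertible. So $N\cong I$ and $C_i=C_{i-1}\oplus I$. The module $C/I$ is filtered by the remaining factors.

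(2) Let $0\to A\to N\to C\to0$ be exact in $\cB_N$. Taking cohomology, we find that $C$ is a module in $\cF_N$ and that there is an exact sequence
\[
0\to H^0A\to N\to C\to H^1A\to0 .
\]
If the middle map vanishes, then $C$ lies in $\cT_N\cap\cF_N=0$. Otherwise, part (1) gives $H^0A=0$ and $H^1A\in\cT_N\cap\cF_N$, so that $A=0$.
\end{proof}

\begin{theorem}\label{theo::main}
Let $(Q,W)$ be a quiver with non-degenerate potential, and let $x$ be a cluster variable obtained by a sequence of $m$ mutations. Up to isomorphism, at most $2^m-1$ bricks $N$ satisfy $\deg_{\dimv N}x<0$. All of them are rigid.
\end{theorem}

\begin{proof}
Let $k_1,\ldots,k_m$ be the sequence of mutations, and let $J_t$ be the Jacobian algebra after $t$ steps. Signs $\varepsilon_1,\ldots,\varepsilon_t$ determine a heart
\[
\cA_t=\Phi_{k_1}^{\varepsilon_1}\cdots\Phi_{k_t}^{\varepsilon_t}(\MOD J_t)
\]
in $\Dfd$. For $t<m$, let $S^{(t)}$ be its simple object at the vertex $k_{t+1}$. As $t$ and the signs vary, we get at most $1+2+\cdots+2^{m-1}$ objects $S^{(t)}$. They have no self-extensions, because the mutated quivers have no loops. Let $N$ be a brick which is not isomorphic to any of them, and let $d=\dimv N$. We will show that $\deg_dx\geq0$.

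Put $\cB=\cB_N$. We claim that the signs can be chosen so that, for all $t$,
\begin{equation}\label{eq::induction}
\cA_t\subset\Sigma\cB*\cB\qquad\text{and}\qquad N\in\cA_t .
\end{equation}
This holds for $t=0$. Assume that it holds for some $t<m$, and write $S=S^{(t)}$. By Lemma~\ref{lemm::tilt}, the simple object $S$ lies in $\Sigma\cB$ or in $\cB$. Note that $\Sigma\cB*\cB$ is closed under extensions.

Suppose that $S\in\Sigma\cB$. We choose $\varepsilon_{t+1}=-$. The heart $\cA_{t+1}$ is generated by $\Sigma^{-1}S\in\cB$ and by objects of $\cA_t$, so it is contained in $\Sigma\cB*\cB$. Since $N\in\cB$, we have $\Hom(S,N)=0$. Thus $N\in\cA_{t+1}$.

Suppose that $S\in\cB$. We choose $\varepsilon_{t+1}=+$. The heart $\cA_{t+1}$ is generated by $\Sigma S$ and by objects of $\cA_t$, so again it is contained in $\Sigma\cB*\cB$. We must check that $\Hom(N,S)=0$. A non-zero morphism $N\to S$ would be an epimorphism of $\cA_t$. Its kernel $N'$ would be a subobject of $N$, and so would lie in the torsion-free class $\cA_t\cap\cB$. Then $0\to N'\to N\to S\to0$ would be exact in $\cB$. By Lemma~\ref{lemm::brick}, this would give $N\cong S$, which we have excluded. The claim is proved.

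Let $P\in\per\Gamma$ be the lift of the object of $x$ determined by these signs. It is the image of a summand of the last Ginzburg algebra. Hence $\Hom(P,\Sigma^iA)=0$ for $A\in\cA_m$ and $i\neq0$. By \eqref{eq::induction} and Lemma~\ref{lemm::tilt},
\[
\MOD J\ \subset\ \Sigma\cB*\cB\ \subset\ \Sigma\cA_m*\cA_m*\Sigma^{-1}\cA_m .
\]
Thus $\Hom(P,\Sigma^iS_j)=0$ for $|i|\geq2$. Lemmas~\ref{lemm::degree} and~\ref{lemm::lift} now give $\deg_dx\geq\langle P,N\rangle$. Since $N$ lies in $\cA_m$, we have $\langle P,N\rangle=\dim\Hom(P,N)\geq0$.
\end{proof}

\begin{corollary}\label{coro::accumulation}
\begin{enumerate}
\item Every brick is rigid or has its dimension vector in $\Fr(Q)$.
\item A closed cone which meets $\Fr(Q)$ only at the origin contains the dimension vectors of only finitely many bricks, up to isomorphism.
\item If $N_1,N_2,\ldots$ are pairwise non-isomorphic bricks, then every limit point of the sequence $\dimv N_s/\dim N_s$ lies in $\Fr(Q)$.
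\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. Each function $d\mapsto\deg_dx$ is continuous and positively homogeneous, which gives (3). In (2), the unit vectors of the cone form a compact set. It is covered by the open sets $\{d\mid\deg_dx<0\}$, hence by finitely many of them.
\end{proof}

The potential does not appear in the following statement.

\begin{corollary}\label{coro::cvectors}
In a skew-symmetric cluster algebra, a cluster variable obtained by $m$ mutations has negative degree for at most $2^m-1$ positive $c$-vectors. Every limit direction of positive $c$-vectors is a frieze vector.
\end{corollary}

\begin{proof}
Choose a non-degenerate potential. Every positive $c$-vector is the dimension vector of a brick, by \cite[Section 8]{Nagao13}; see also \cite{Najera15}.
\end{proof}

\section{$\tau$-rigid modules}

We now extend the degree to modules which need not come from cluster monomials.

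\begin{definition}
A \emph{presentation} of a module $M$ is a morphism $f:P_1\to P_0$ of finitely generated projective $J$-modules with cokernel $M$. For a module $N$, let $E(f,N)$ be the cokernel of $\Hom(f,N)$. The \emph{weight} of $f$ is the linear form $\delta_f$ such that
\[
\delta_f(\dimv N)=\hom(P_0,N)-\hom(P_1,N)=\hom(M,N)-\dim E(f,N).
\]
The \emph{degree} of $f$ at $d\in\bR^n$ is
\[
\deg_df=\max_L\big(\langle L,d\rangle-\delta_f(d)\big),
\]
where $L$ runs through the quotients of $M$. We call $f$ \emph{rigid} if $E(f,M)=0$. The module $M$ is \emph{$\tau$-rigid} if it has a rigid presentation.
\end{definition}

The functor $E(f,-)$ is right exact and contains $\Ext^1(M,-)$ as a subfunctor \cite{DF15}. For finite-dimensional $J$, our definition of $\tau$-rigidity agrees with that of \cite{AIR14}.

Let $X\in\cD$. Applying $\Hom_\cC(\Gamma,-)$ to the morphism $T^0\to T^1$ of \eqref{eq::triangles}, we get a presentation $f_X$ of $M_X$. If $X$ is rigid, then $\Hom_\cC(T^1,\Sigma X)\to\Hom_\cC(T^0,\Sigma X)$ is surjective, so $f_X$ is rigid. Lemma~\ref{lemm::lift}, applied to $\Sigma^{-1}\operatorname{Cone}(T^0\to T^1)$, gives $-\delta_{f_X}(d)=\ind X\cdot d+\langle d,M_X\rangle$. So if $X$ is the object of a cluster monomial $x$, then Lemma~\ref{lemm::degree} becomes
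\begin{equation}\label{eq::compare}
\deg_dx=\deg_df_X .
\end{equation}

\begin{lemma}\label{lemm::inequality}
Let $f$ be a presentation of $M$, and let $0\to K\to M\to L\to0$ be exact.
\begin{enumerate}
\item If $N$ is a module with $\Hom(K,N)=0$, then
\[
\langle L,N\rangle-\delta_f(\dimv N)\geq-\hom(N,L).
\]
\item If $f$ is rigid, then
\[
\langle L,M\rangle-\delta_f(\dimv M)=-\hom(K,M)-\hom(M,L).
\]
In particular, $\deg_{\dimv M}f<0$ if $M\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Hom(L,N)=\Hom(M,N)$. Moreover, $\Ext^1(L,N)$ embeds into $\Ext^1(M,N)$, and hence into $E(f,N)$. Therefore
\[
\delta_f(\dimv N)\leq\hom(L,N)-\ext(L,N).
\]
By \eqref{eq::Euler}, the right-hand side is at most $\langle L,N\rangle+\hom(N,L)$.

(2) We have $\delta_f(\dimv M)=\hom(M,M)$. Since $E(f,-)$ is right exact, both $\Ext^1(M,M)$ and $\Ext^1(M,L)$ vanish. So the sequence
\[
0\to\Hom(L,M)\to\Hom(M,M)\to\Hom(K,M)\to\Ext^1(L,M)\to0
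\]
is exact, and \eqref{eq::Euler} gives
\[
\langle L,M\rangle=\hom(M,M)-\hom(K,M)-\hom(M,L).
\]
If $M\neq0$, then the inclusion of $K$ or the projection onto $L$ is non-zero.
\end{proof}

Together with \eqref{eq::compare}, part (2) gives a uniform version of the proper Laurent monomial property of \cite{CKLP13}: one non-negative vector detects a negative exponent in all the terms at once.

\begin{corollary}\label{coro::proper}
Let $x$ be a cluster monomial which is not a monomial in the initial cluster, and let $X$ be its object. Every monomial $\bx^a$ of $x$ satisfies $a\cdot\dimv M_X<0$.
\end{corollary}

\begin{theorem}\label{theo::unique}
Let $f$ be a presentation of a module $M$, and let $N$ be a brick.
\begin{enumerate}
\item If $\deg_{\dimv N}f<0$, then $N$ is a subquotient of $M$.
\item If $M$ is non-zero and $\tau$-rigid, then $\dimv M$ lies in an open cone such that every brick with dimension vector in this cone is a subquotient of $M$.
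\item If $M$ is $\tau$-rigid and $\dimv N=\dimv M$, then $N$ is isomorphic to $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the torsion part of $M$ for $(\cT_N,\cF_N)$, and let $L=M/K$. If $\deg_{\dimv N}f<0$, then Lemma~\ref{lemm::inequality}(1) yields a non-zero morphism $N\to L$. It is injective by Lemma~\ref{lemm::brick}. This proves (1). For (2), take $f$ rigid and use the cone $\{d\mid\deg_df<0\}$, which contains $\dimv M$ by Lemma~\ref{lemm::inequality}(2). Part (3) follows by comparing dimensions.
\end{proof}

Thus the dimension vector of a $\tau$-rigid module carries exactly one brick if the module is a brick, and none otherwise. This fails for general algebras. Over the path algebra of a $2$-cycle modulo the paths of length two, the two indecomposable projective modules are bricks with the same dimension vector.

\section{Imaginary dimension vectors}

\begin{definition}
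A family $(N_s)$ of modules is \emph{orthogonal} if $\Hom(N_s,N_t)=0$ for $s\neq t$. A module $N$ is \emph{Schofield semistable} if $\langle N,K\rangle\leq0$ for every submodule $K$. A non-zero vector $d\in\bN^n$ is \emph{imaginary} if there is an infinite orthogonal family of Schofield semistable modules with dimension vector $d$.
\end{definition}

\begin{proposition}\label{prop::necessary}
Assume that there is an infinite orthogonal family $(N_s)$ with dimension vector $d$. Then $\deg_df\geq0$ for every presentation $f$. In particular, $d$ is a frieze vector, and it is not proportional to the dimension vector of a non-zero $\tau$-rigid module unless $d=0$.
\end{proposition}

\begin{proof}
Let $K$ be the largest submodule of $M=\coker f$ with $\Hom(K,N_s)=0$ for all $s$. Then $L=M/K$ has a finite filtration each of whose factors embeds into some $N_s$. If $t$ is not among the finitely many indices used, then $\Hom(N_t,L)=0$. Apply Lemma~\ref{lemm::inequality}(1) to $N_t$. The last assertions follow from \eqref{eq::compare} and Lemma~\ref{lemm::inequality}(2).
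\end{proof}

The following proposition replaces the invariance of imaginary roots under the Weyl group.

\begin{proposition}\label{prop::mutation}
If $d$ is imaginary for $(Q,W)$, then $\mu_kd$ is imaginary for $\mu_k(Q,W)$.
\end{proposition}

\begin{proof}
Let $(N_s)$ be a family as in the definition, and put
\[
c=\langle d,S_k\rangle=\sum_j[b_{jk}]_+d_j-\sum_j[b_{kj}]_+d_j .
\]
If $c>0$, then $S_k$ is not a submodule of any $N_s$. If $c<0$, then it is not a quotient of any $N_s$. In all cases, if $S_k$ is a submodule of one member, then it is not a quotient of any other, by orthogonality. After discarding at most one member, we are therefore in one of two situations.

Assume first that $c\geq0$ and that $\Hom(S_k,N_s)=0$ for all $s$. Then $N_s=\Phi_k^-N'_s$ for an orthogonal family of $J'$-modules $N'_s$. The dimension of $N'_s$ at $j$ is $\langle\Phi_k^-\Gamma'_j,N_s\rangle$. It equals $d_j$ for $j\neq k$, and $\sum_i[b_{ik}]_+d_i-d_k$ for $j=k$. Since $c\geq0$, this is the vector $\mu_kd$. Let $K$ be a subobject of $N_s$ in $\Phi_k^-(\MOD J')$. Then $H^0K$ is a submodule of $N_s$, and $H^1K\cong S_k^a$ for some $a\geq0$. Thus
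\[
\langle N_s,K\rangle=\langle d,H^0K\rangle-ac\leq0 .
\]
Since $\Phi_k^-$ preserves the form $\langle-,-\rangle$, the module $N'_s$ is Schofield semistable.

Assume now that $c\leq0$ and that $\Hom(N_s,S_k)=0$ for all $s$. Then $N_s=\Phi_k^+N'_s$, and again $\dimv N'_s=\mu_kd$. Let $L$ be a quotient of $N_s$ in $\Phi_k^+(\MOD J')$. Then $H^0L$ is a quotient module of $N_s$, and $H^{-1}L\cong S_k^a$. Thus $\langle N_s,L\rangle=\langle d,H^0L\rangle-ac\geq0$. Since $\langle N_s,N_s\rangle=0$, this is equivalent to semistability.
\end{proof}

\begin{theorem}\label{theo::acyclic}
Let $Q$ be mutation-equivalent to an acyclic quiver, and let $d\in\bN^n$ be non-zero. The following are equivalent:
\begin{enumerate}
\item $d$ is imaginary;
\item there is an infinite orthogonal family with dimension vector $d$;
\item $d$ is a frieze vector.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop::necessary}, it suffices to show that (3) implies (1). By Proposition~\ref{prop::mutation}, we may assume that $Q$ is acyclic, so that $J$ is its path algebra. Let $\chi_Q=\hom-\ext$ be the Euler form. Then $\langle a,b\rangle=\chi_Q(a,b)-\chi_Q(b,a)$.

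Let $d=\alpha_1+\cdots+\alpha_r$ be the canonical decomposition \cite{Kac82}. A general module $N$ with dimension vector $d$ is a direct sum of bricks $N_i$ with dimension vectors $\alpha_i$, and $\Ext^1(N_i,N_j)=0$ for $i\neq j$.

Suppose that some summand $R=N_i$ is rigid. Then $R=M_X$ for the object $X$ of a cluster variable $x$ \cite{CK06}, and $\delta_{f_X}=\chi_Q(R,-)$. Let $0\to K\to R\to L\to0$ be exact. Since $\Ext^1(R,N)$ and $\Ext^1(N,R)$ vanish and $J$ is hereditary, so do $\Ext^1(K,N)$ and $\Ext^1(N,L)$. Hence
\[
\langle L,d\rangle-\delta_{f_X}(d)=-\chi_Q(K,N)-\chi_Q(N,L)=-\hom(K,N)-\hom(N,L)<0 .
\]
By \eqref{eq::compare}, we get $\deg_dx<0$, contradicting (3). So all the $\alpha_i$ are imaginary Schur roots.

We use two theorems of \cite{Schofield92}. By Theorem~6.1 there, a general module whose dimension vector is a Schur root $\alpha$ is stable for the weight $\langle\alpha,-\rangle$. If $\alpha$ is imaginary, two general such modules are not isomorphic, and so there are no non-zero morphisms between them. By Theorem~4.1 there, if two imaginary Schur roots have no general extensions in either direction, then they have no general morphisms in either direction. Consequently, $\Hom(N_i,N_j)=0$ for $i\neq j$, and $\Hom(N,N')=0$ for a general pair $(N,N')$ of modules with dimension vector $d$.

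Let $K\subset N_i$ and $j\neq i$. Then $\Hom(N_j,K)=0$ and $\Ext^1(K,N_j)=0$. So $\langle\alpha_j,K\rangle\leq0$, with equality for $K=N_i$. By stability, the same holds for $j=i$. Thus every $N_i$, and hence $N$, is semistable for the weight $\langle d,-\rangle$. The space of representations with dimension vector $d$ is irreducible. We can therefore choose general modules one after the other so as to obtain an infinite orthogonal family.
\end{proof}

Beyond the mutation-acyclic case, cluster variables alone do not always suffice. For the oriented triangle with double arrows, $d=(1,1,1)$ is a frieze vector and $\langle-,d\rangle=0$. If $J$ is finite-dimensional, then the presentation $0\to J$ has degree $-3$ at $d$, so no multiple of $d$ is imaginary. This is why the next theorem involves all $\tau$-rigid modules.

\begin{theorem}\label{theo::tame}
Assume that $J$ is finite-dimensional and tame, and let $d\in\bN^n$ be non-zero. The following are equivalent:
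\begin{enumerate}
\item some positive multiple of $d$ is imaginary;
\item some positive multiple of $d$ is the dimension vector of an infinite orthogonal family;
\item $\deg_df\geq0$ for every rigid presentation $f$.
\end{enumerate}
If every rigid object of $\cC$ is reachable, these conditions hold if and only if $d$ is a frieze vector.
\end{theorem}

\begin{proof}
Again, it suffices to show that (3) implies (1). We use two properties of tame algebras \cite{PY23}, the second of which comes from \cite{GLS22}.
\begin{itemize}
\item[(a)] The positive real multiples of the weights of rigid presentations are dense among all linear forms on $\bR^n$.
\item[(b)] For two independent general presentations $g$ and $g'$ of the same weight, we have $E(g,\coker g')=0$.
\end{itemize}

Let $\theta=\langle d,-\rangle$. By (b), we can choose presentations $g_1,g_2,\ldots$ of weight $\theta$, all between the same two projective modules, such that $E(g_s,\coker g_t)=0$ for $s\neq t$. Let $V_s$ be the kernel of $\nu g_s$, where $\nu$ is the Nakayama functor. For every module $N$, we have
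\begin{equation}\label{eq::AR}
\Hom(N,V_s)\cong DE(g_s,N).
\end{equation}

Let $f$ be a rigid presentation of a module $M$, and let $K$ be the sum of the images of all morphisms $M\to V_s$. Then $E(f,K)=0$, so $\delta_f(\dimv K)=\hom(M,V_s)$. By (3), there is a quotient $L$ of $M$ such that
\[
\delta_f(d)\leq-\theta(\dimv L)\leq\dim E(g_s,L)\leq\dim E(g_s,M)=\delta_f(\dimv K).
\]
By (a), no linear form separates $d$ from the dimension vectors of the submodules of $V_s$. So $d$ is a rational convex combination of these vectors. It follows that, for some $r\geq1$, the module $V_s^r$ has a submodule $N_s$ with dimension vector $rd$. The $V_s$ have bounded dimension, so we can take $r$ independent of $s$.

Let $t\neq s$. By \eqref{eq::AR}, we have $\Hom(\coker g_t,V_s)=0$. So every submodule $K$ of $N_s$ satisfies
\[
\theta(\dimv K)=-\dim E(g_t,K)\leq0 .
\]
Thus $N_s$ is Schofield semistable. For $K=N_s$, the left-hand side is $r\langle d,d\rangle=0$. Hence $E(g_t,N_s)=0$. By \eqref{eq::AR}, this gives $\Hom(N_s,V_t)=0$, and therefore $\Hom(N_s,N_t)=0$. So $rd$ is imaginary.

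For the last assertion, recall from \cite{AIR14} that every rigid presentation is homotopy equivalent to $f_X$ for a rigid object $X$ of $\cC$. If all these objects are reachable, then \eqref{eq::compare} shows that (3) holds if and only if $d\in\Fr(Q)$.
\end{proof}

We do not know whether the tameness assumption can be removed from Theorem~\ref{theo::tame}. By Proposition~\ref{prop::necessary}, only the implication from (3) to (1) is in question.

\begin{thebibliography}{99}

\bibitem{AIR14} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014).

\bibitem{Amiot09} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem{Asai20} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).

\bibitem{BCZ19} E.~Barnard, A.~Carroll and S.~Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. \textbf{2} (2019).

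\bibitem{BKT14} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem{Bridgeland17} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017).

\bibitem{CK06} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{Cao23} P.~Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{CKLP13} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon, \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. \textbf{149} (2013).

\bibitem{DF15} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015).

\bibitem{DWZ08} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

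\bibitem{DWZ10} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Fei23a} J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.

\bibitem{Fei23b} J.~Fei, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{GLS22} C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, Selecta Math. \textbf{28} (2022).

\bibitem{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{Guo13} L.~Guo, \emph{On tropical friezes associated with Dynkin diagrams}, Int. Math. Res. Not. (2013).

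\bibitem{HRS96} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996).

\bibitem{Kac80} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980).

\bibitem{Kac82} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra \textbf{78} (1982).

\bibitem{Keller12} B.~Keller, \emph{Cluster algebras and derived categories}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012.

\bibitem{KY11} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226} (2011).

\bibitem{Mou19} L.~Mou, \emph{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.

\bibitem{Nagao13} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013).

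\bibitem{Najera15} A.~N\'ajera Ch\'avez, \emph{On the $c$-vectors of an acyclic cluster algebra}, Int. Math. Res. Not. (2015).

\bibitem{Paquette16} C.~Paquette, \emph{Accumulation points of real Schur roots}, arXiv:1503.02054.

\bibitem{Plamondon11a} P.-G.~Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. \textbf{227} (2011).

\bibitem{Plamondon11b} P.-G.~Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. \textbf{147} (2011).

\bibitem{PY23} P.-G.~Plamondon and T.~Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B.~Keller, Int. Math. Res. Not. (2023).

\bibitem{Polishchuk07} A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem{Schofield92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

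\end{thebibliography}

\end{document}
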